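\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rearr}{\mathsf{rearr}}
\newcommand{\wide}{\mathsf{wide}}
\newcommand{\strict}{\mathsf{strict}}
\DeclareMathOperator{\share}{share}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title{Nonblocking vs.\ rearrangeable networks:\\ An asymptotic separation in size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A switching network connects $n$ inputs to $n$ outputs along disjoint paths.
If existing paths may be rearranged whenever a new request arrives, then
$(6+o(1))\,n\log_3 n\approx 3.79\,n\log_2 n$ switches are known to suffice.
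We prove that forbidding rearrangements increases the leading constant.
Whatever its depth, a wide-sense nonblocking network needs
$(4-o(1))\,n\log_2 n$ switches, and a strictly nonblocking network needs
$(8-o(1))\,n\log_2 n$.
\end{abstract}

\section{Introduction}

A switching network is an acyclic directed graph with $n$ inputs and $n$
outputs. Its edges represent switches, and their number is its size. The
network is \emph{rearrangeable} if every bijection from the inputs to the
outputs can be realized by vertex-disjoint paths. It is \emph{wide-sense
nonblocking} if some online router can serve every sequence of connections and
disconnections without moving an established path. It is \emph{strictly
nonblocking} if a new connection can be served however the earlier paths were
chosen. These notions go back to Clos~\cite{Clo53} and Bene\v{s}~\cite{Ben65}.
Write
\[
\rearr(n)\le\wide(n)\le\strict(n)
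\]
for the minimum sizes of the three kinds of networks. Logarithms are to base
$2$ unless another base is shown.

Shannon~\cite{Sha50} proves $\rearr(n)=\Omega(n\log n)$ by counting switch
settings, and Pippenger~\cite{Pip80} raises the bound to
$6n\log_6 n-O(n)\approx 2.32\,n\log n$. Bene\v{s} networks built from
$3\times3$ crossbars give
$\rearr(n)\le(6+o(1))\,n\log_3 n\approx3.79\,n\log n$~\cite{Ben65,Pip78}.
Bassalygo and Pinsker~\cite{BP73} show that $\strict(n)=O(n\log n)$, with the
constant later improved in~\cite{Pip78,Bas81}. Arora et al.~\cite{ALM96} give
nonblocking networks of the same order of size with fast online routing. So all
three quantities are $\Theta(n\log n)$, and the question is whether the ability
to work without rearrangements affects the leading constant.

For fixed depth $k\ge2$, Friedman~\cite{Fri88} shows that strictly nonblocking
networks need $\Omega(n^{1+1/(k-1)})$ edges, while the other two kinds have
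optimal size $n^{1+1/k}$ up to logarithmic factors~\cite{PY82,FFP88}. For
unrestricted depth, we know of no earlier lower bound on $\wide(n)$, or even on
$\strict(n)$, whose leading term exceeds the size of Bene\v{s} networks. This
paper proves
\begin{eqnarray*}
\wide(n)&\ge&4n\log n-O(n\log\log n),\\
\strict(n)&\ge&8n\log n-O(n\log\log n).
\end{eqnarray*}
Together with the upper bound for rearrangeable networks, these give
\[
\wide(n)>1.05\cdot\rearr(n)\qquad\text{and}\qquad
\strict(n)>2.11\cdot\rearr(n)
\]
for all large $n$. Hence the answer to the question is yes, for both senses of
nonblocking. We make no assumption on the depth, the degrees or the layering of
the network, or on the resources of the router. We do not determine the exact
leading constants.

The argument has five steps:
\begin{enumerate}[(i)]
\item\label{stepshare} Given a set of established paths, divide the edges of
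the network among them.
\item\label{stepkraft} With all paths but one held fixed, show that few choices
of the remaining path receive a small share.
\item\label{stepaverage} Conclude that the network is large if, in some family
of configurations, every path has many replacements.
\item\label{stepstrict} Show that a small strictly nonblocking network with $m$
unused inputs offers nearly $m^3$ replacements. A wide-sense nonblocking
network offers $m^2$ by definition.
\item\label{stepfinal} Set $m\approx n/\log n$ to obtain the two bounds.
\end{enumerate}

Like~\cite{Sha50,Pip80}, we compare a number of configurations with the number
of edges. The difference is that we count the choices for one path given
\emph{all} the others, when the network is almost fully loaded. A rearrangeable
network need not leave many choices at that point, but a nonblocking one must.
Step~(\ref{stepkraft}) is an inequality of Kraft's type. It counts by exposing
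one choice at a time, an idea familiar from Radhakrishnan's proof of
Br\'egman's theorem~\cite{Rad97}. Step~(\ref{stepstrict}) uses strictness by
constructing a configuration that blocks a request, as in~\cite{Fri88}.

Sec.~\ref{secdefinitions} fixes the model. Sec.~\ref{secmain} contains the
proofs, with Secs.~\ref{secshare}--\ref{secfinal} carrying out
steps~(\ref{stepshare})--(\ref{stepfinal}) in order.

\section{Definitions}\label{secdefinitions}

An \emph{$n$-network} is a finite acyclic directed graph $G=(V,E)$, without
parallel edges, that has $2n$ distinguished vertices: $n$ \emph{inputs} of
in-degree $0$ and $n$ \emph{outputs} of out-degree $0$. The other vertices are
\emph{links}. The \emph{size} of $G$ is $|E|$.

All paths are directed, a single vertex counts as a path, and ``disjoint''
means vertex-disjoint. A \emph{route} is a path from an input to an output.
Its interior vertices are necessarily links. A \emph{state} is a set of
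disjoint routes. A vertex is \emph{busy} in a state if it lies on one of the
routes, and \emph{idle} otherwise. For a state $T$, let $G-T$ be the subgraph
induced by the idle vertices. It is an $(n-|T|)$-network.

The network $G$ is \emph{rearrangeable} if every bijection from the inputs to
the outputs is realized by some state. It is \emph{wide-sense
nonblocking}~\cite{Ben65,FFP88} if it has a family of states, called
\emph{safe}, such that
\begin{itemize}
\item the empty state is safe,
\item every subset of a safe state is safe, and
\item for each safe state $T$, idle input $a$ and idle output $b$, there is an
$a$-$b$ route $P$ in $G-T$ for which $T\cup\{P\}$ is safe.
\end{itemize}
Any online router that never fails yields such a family, namely the states that
it can reach under connections and disconnections. This is so even if the
router uses memory or randomness. The network is \emph{strictly nonblocking} if
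the family of all states has the three properties above.

\begin{fact}[\cite{Ben65,Pip78}]\label{factbenes}
There are rearrangeable $n$-networks of size at most $(6+o(1))\,n\log_3 n$.
\end{fact}

The next fact is immediate from the definitions.

\begin{fact}\label{factresidual}
If $G$ is strictly nonblocking and $T$ is a state of $G$, then $G-T$ is
strictly nonblocking.
\end{fact}

A route is \emph{induced} if no edge joins two non-consecutive vertices of it.
A route of $G-T$ is induced in $G-T$ if and only if it is induced in $G$.
Taking a shortest route within the vertex set of a given route proves the
following.

\begin{fact}\label{factinduced}
For every route $P$, there is an induced route with the same ends whose
vertices all lie on $P$.
\end{fact}

We also need Menger's theorem for directed graphs; see, e.g.,~\cite{BG09}.

\begin{fact}\label{factmenger}
Let $X$ and $Y$ be sets of vertices in a finite directed graph. There are a
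family of disjoint paths from $X$ to $Y$ and a set $Z$, consisting of exactly
one vertex from each path of the family, such that every path from $X$ to $Y$
meets $Z$.
\end{fact}

For a vertex $v$ of a network, $\In(v)$ denotes the set of inputs having a path
to $v$, and $\Out(v)$ denotes the set of outputs to which $v$ has a path.

\section{The size of nonblocking networks}\label{secmain}

We begin with a standard reduction that removes links of small degree.

\begin{lemma}\label{lemreduce}
For every wide-sense (resp., strictly) nonblocking $n$-network, there is a
wide-sense (resp., strictly) nonblocking $n$-network of no larger size in which
every link has in-degree and out-degree at least $2$.
\end{lemma}
\begin{proof}
A link of in-degree $0$ lies on no route and can be deleted. Suppose that a
link $x$ has exactly one in-neighbor $u$. Delete $x$, and add the edge $(u,y)$
for each out-neighbor $y$ of $x$ unless it is already present. This gives an
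$n$-network $G'$ with fewer edges.

Erasing $x$ turns each route of the old network into a route of $G'$ with the
same ends, and so turns states into states. The images of the safe states
inherit the three properties of a safe family. Moreover, every state of $G'$ is
an image: at most one of its routes contains $u$, and if that route uses a new
edge $(u,y)$, we insert $x$ between $u$ and $y$. So both nonblocking properties
pass to $G'$.

Links of out-degree at most $1$ are treated symmetrically. Each step removes a
vertex, so the process terminates.
\end{proof}

In Secs.~\ref{secshare}--\ref{secaverage},
\begin{itemize}
\item $G=(V,E)$ is an $n$-network, and
\item every link of $G$ has in-degree and out-degree at least $2$.
\end{itemize}
These three subsections use no nonblocking property.

\subsection{Dividing the edges among the routes}\label{secshare}

This subsection defines the share of a route in a state and bounds it from
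below.

Let $S$ be a state. Each edge $(u,v)\in E$ pays the routes of $S$ as follows:
\begin{enumerate}[(R1)]
\item If $u$ and $v$ are both busy, it pays $1/2$ to the route through $u$ and
$1/2$ to the route through $v$. These may be the same route.
\item If exactly one of $u$ and $v$ is busy, it pays $1$ to the route through
that vertex.
\item If $u$ and $v$ are both idle, it makes two payments of $1/2$. The
\emph{head payment} is divided equally among the routes containing an
in-neighbor of $v$. The \emph{tail payment} is divided equally among the routes
containing an out-neighbor of $u$. A payment with no recipients is dropped.
\end{enumerate}
Let $\share(P,S)$ be the total received by $P\in S$. As no edge pays more than
$1$,
\begin{equation}\label{eqbudget}
\sum_{P\in S}\share(P,S)\le|E|.
\end{equation}

Until the end of Sec.~\ref{seckraft}, fix a state $T$ with $m=n-|T|\ge1$, and
put $H=G-T$. For a vertex $x$ of $H$, let $r^+(x)$ and $r^-(x)$ be its
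out-degree and in-degree in $H$. Let $s^+(x)$ and $s^-(x)$ be the numbers of
its out-neighbors and in-neighbors in $G$ that are busy in $T$. For each sign
$\sigma\in\{+,-\}$, define
\begin{eqnarray}
g^\sigma(x)&=&r^\sigma(x)-\frac12+\frac{s^\sigma(x)}{2},\label{eqg}\\
\beta^\sigma(x)&=&
\begin{cases}
1/2,&\text{if $r^\sigma(x)\ge2$ and $s^\sigma(x)=0$,}\\
1/4,&\text{if $r^\sigma(x)\ge2$ and $s^\sigma(x)=1$,}\\
0,&\text{otherwise.}
\end{cases}\label{eqbeta}
\end{eqnarray}
For a route $P$ of $H$, let $Y^-(P)$ be the set of vertices of $H$ that are not
on $P$ and have exactly one in-neighbor on $P$. Define $Y^+(P)$ in the same way
with out-neighbors. Finally, let
\[
B^\sigma(P)=\sum_{x\in Y^\sigma(P)}\beta^\sigma(x).
\]

\begin{lemma}\label{lemshare}
For every induced route $P=(v_0,v_1,\ldots,v_\ell)$ of $H$,
\[
\share(P,T\cup\{P\})\ge
\sum_{i=0}^{\ell-1}g^+(v_i)+\sum_{i=1}^{\ell}g^-(v_i)+B^-(P)+B^+(P).
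\]
\end{lemma}
\begin{proof}
Work in the state $T\cup\{P\}$. Each edge of $P$ pays $1$ to $P$; count half of
this at each of its ends. Let $i<\ell$. As $P$ is induced, $v_{i+1}$ is the only
out-neighbor of $v_i$ on $P$. So $v_i$ has $r^+(v_i)-1$ edges to idle vertices,
each paying $1$ to $P$, and $s^+(v_i)$ edges to other routes, each paying $1/2$
to $P$. With half of $(v_i,v_{i+1})$, these payments total $g^+(v_i)$.
Similarly, the edges into $v_i$ account for $g^-(v_i)$ when $i>0$. No payment
has been counted twice.

Now let $x\in Y^-(P)$. Exactly $r^-(x)-1$ edges enter $x$ from idle vertices.
At most $s^-(x)+1$ routes contain an in-neighbor of $x$, and $P$ is one of
them. So the head payments of the edges into $x$ give $P$ at least
\[
\frac{r^-(x)-1}{2\,(s^-(x)+1)}\stackrel{\text{(\ref{eqbeta})}}{\ge}\beta^-(x).
\]
Summing over $x$, head payments give $P$ at least $B^-(P)$. Symmetrically, tail
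payments give it at least $B^+(P)$.
\end{proof}

\subsection{Few routes have a small share}\label{seckraft}

This subsection compares the share of a route with the probabilities that two
random walks, one forward and one backward, trace it. We need two numerical
inequalities. Define
\begin{equation}\label{eqc}
c(1)=-\frac12,\qquad c(r)=r-1\quad\text{for integers $r\ge2$}.
\end{equation}

\begin{lemma}\label{lemstep}
For all integers $r\ge1$ and all $\beta_1,\ldots,\beta_r\in[0,1/2]$,
\[
2\log\left(\sum_{i=1}^r2^{3\beta_i/2-3/4}\right)\le c(r)+\sum_{i=1}^r\beta_i.
\]
\end{lemma}
\begin{proof}
The left-hand side is convex in $(\beta_1,\ldots,\beta_r)$ and the right-hand
side is affine. So it suffices to check the corners of $[0,1/2]^r$. If $r=1$,
the inequality reads $-3/2\le-1/2$ at $\beta_1=0$ and $0\le0$ at $\beta_1=1/2$.

Let $r\ge2$, and let $j$ of the $\beta_i$ be $1/2$ and the others be $0$. As
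$2^{-3/4}<0.6$, it is enough to show
\[
(0.6\,r+0.4\,j)^2\le2^{r-1+j/2}.
\]
For $r=2$ and $j=0,1,2$, the left-hand sides are $1.44$, $2.56$, $4$, and the
right-hand sides are $2$, $2\sqrt2$, $4$. For $r=3$ and $j=0,1,2,3$, they are
$3.24$, $4.84$, $6.76$, $9$ and $4$, $4\sqrt2$, $8$, $8\sqrt2$. For $r\ge4$,
\[
(0.6\,r+0.4\,j)^2=0.36\,r^2\left(1+\frac{2j}{3r}\right)^2
\le0.36\,r^2e^{j/3}\le2^{r-1}\cdot2^{j/2},
\]
because $0.36\,r^2\le2^{r-1}$ and $e^{1/3}<\sqrt2$.
\end{proof}

\begin{lemma}\label{lemvertex}
Let $x$ be a vertex of $H$ and $\sigma$ a sign with $r^\sigma(x)\ge1$. If $x$
is a link, then
\[
c\left(r^\sigma(x)\right)+\frac32-2\beta^\sigma(x)\le g^\sigma(x).
\]
If $x$ is an input or an output, the same holds with $1/2$ added to the
right-hand side.
\end{lemma}
\begin{proof}
If $r^\sigma(x)\ge2$, then by equations~(\ref{eqg}) and~(\ref{eqc}) the
inequality is $1-2\beta^\sigma(x)\le s^\sigma(x)/2$. This follows from
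equation~(\ref{eqbeta}). If $r^\sigma(x)=1$, the left-hand side is $1$ and
$g^\sigma(x)=(1+s^\sigma(x))/2\ge1/2$. For a link, we also have
$r^\sigma(x)+s^\sigma(x)\ge2$, so that $g^\sigma(x)\ge1$.
\end{proof}

The \emph{forward walk} in $H$ starts at a uniformly random input $v_0$ of $H$.
After it has visited $v_0,\ldots,v_i$, let $X_i$ be the set of out-neighbors of
$v_i$ in $H$ that are not out-neighbors of any of $v_0,\ldots,v_{i-1}$. The walk
stops if $X_i=\emptyset$. Otherwise, it moves to $x\in X_i$ with probability
proportional to $2^{3\beta^-(x)/2-3/4}$. Let $p(P)$ be the probability that the
path traced by the walk is $P$.

The \emph{backward walk} is the same process with all edges reversed. It starts
at a uniformly random output of $H$ and uses $\beta^+$ in place of $\beta^-$.
Let $q(P)$ be the probability that it traces $P$ in reverse. Summing over all
routes of $H$,
\begin{equation}\label{eqprob}
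\sum_Pp(P)\le1\qquad\text{and}\qquad\sum_Pq(P)\le1.
\end{equation}

\begin{lemma}\label{lemwalk}
For every induced route $P=(v_0,v_1,\ldots,v_\ell)$ of $H$, both $p(P)$ and
$q(P)$ are positive, and
\begin{eqnarray}
2\log\frac1{m\,p(P)}&\le&\sum_{i=0}^{\ell-1}c\left(r^+(v_i)\right)
+\sum_{i=1}^{\ell}\left(\frac32-2\beta^-(v_i)\right)+B^-(P),\label{eqforward}\\
2\log\frac1{m\,q(P)}&\le&\sum_{i=1}^{\ell}c\left(r^-(v_i)\right)
+\sum_{i=0}^{\ell-1}\left(\frac32-2\beta^+(v_i)\right)+B^+(P).\label{eqbackward}
\end{eqnarray}
\end{lemma}
\begin{proof}
By symmetry, we treat only the forward walk. Let $X_0,\ldots,X_{\ell-1}$ be the
sets determined by $P$. As $P$ is induced, $v_{i+1}\in X_i$ for all $i<\ell$.
The walk stops at the output $v_\ell$, so
\[
m\,p(P)=\prod_{i=0}^{\ell-1}
\frac{2^{3\beta^-(v_{i+1})/2-3/4}}{\sum_{x\in X_i}2^{3\beta^-(x)/2-3/4}}>0.
\]
Applying Lemma~\ref{lemstep} to each denominator,
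\begin{equation}\label{eqwalk1}
2\log\frac1{m\,p(P)}\le\sum_{i=0}^{\ell-1}c(|X_i|)
+\sum_{i=0}^{\ell-1}\sum_{x\in X_i}\beta^-(x)
+\sum_{i=1}^{\ell}\left(\frac32-3\beta^-(v_i)\right).
\end{equation}

Let $W$ be the set of vertices of $H$ with at least two in-neighbors on $P$.
None of them is on $P$. The sets $X_i$ partition the vertices of $H$ that have
an in-neighbor on $P$, and so do $\{v_1,\ldots,v_\ell\}$, $Y^-(P)$ and $W$.
Therefore,
\begin{equation}\label{eqwalk2}
\sum_{i=0}^{\ell-1}\sum_{x\in X_i}\beta^-(x)\le
\sum_{i=1}^{\ell}\beta^-(v_i)+B^-(P)+\frac{|W|}{2}.
\end{equation}
Each vertex of $W$ is counted at least twice in $\sum_ir^+(v_i)$ and only once
in $\sum_i|X_i|$. Hence $\sum_i(r^+(v_i)-|X_i|)\ge|W|$. By
equation~(\ref{eqc}), $c(r)-c(r')\ge r-r'$ whenever $r\ge r'\ge1$. It follows
that
\begin{equation}\label{eqwalk3}
\sum_{i=0}^{\ell-1}c(|X_i|)\le\sum_{i=0}^{\ell-1}c\left(r^+(v_i)\right)-|W|.
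\end{equation}
Substituting inequalities~(\ref{eqwalk2})--(\ref{eqwalk3})
into~(\ref{eqwalk1}) gives inequality~(\ref{eqforward}).
\end{proof}

\begin{lemma}\label{lemkraft}
Summing over all induced routes $P$ of $H$,
\[
\sum_P2^{-\share(P,T\cup\{P\})/4}\le2m.
\]
\end{lemma}
\begin{proof}
Fix an induced route $P=(v_0,\ldots,v_\ell)$ and add
inequalities~(\ref{eqforward}) and~(\ref{eqbackward}). Apply
Lemma~\ref{lemvertex} to $v_0,\ldots,v_{\ell-1}$ with the sign $+$ and to
$v_1,\ldots,v_\ell$ with the sign $-$. Only two of these applications concern
vertices other than links. So
\[
2\log\frac1{m^2\,p(P)\,q(P)}\le
\sum_{i=0}^{\ell-1}g^+(v_i)+\sum_{i=1}^{\ell}g^-(v_i)+B^-(P)+B^+(P)+1.
\]
By Lemma~\ref{lemshare}, the right-hand side is at most
$\share(P,T\cup\{P\})+1$. That is,
\[
2^{-\share(P,T\cup\{P\})/4}\le2^{1/4}\,m\sqrt{p(P)\,q(P)}.
\]
By~(\ref{eqprob}) and the Cauchy--Schwarz inequality,
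$\sum_P\sqrt{p(P)\,q(P)}\le1$.
\end{proof}

\subsection{Replacing one route of a random state}\label{secaverage}

This subsection converts Lemma~\ref{lemkraft} into a lower bound on the size.

\begin{lemma}\label{lemaverage}
Let $m\in\{1,\ldots,n\}$ and $K>0$. Let $\mathcal F$ be a nonempty family of
states, each consisting of $n-m+1$ induced routes. Suppose that for all
$S\in\mathcal F$ and $P\in S$, at least $K$ routes $P'$ satisfy
$(S\setminus\{P\})\cup\{P'\}\in\mathcal F$. Then
\[
|E|\ge4\,(n-m+1)\log\frac{K}{2m}.
\]
\end{lemma}
\begin{proof}
Pick $S\in\mathcal F$ uniformly, pick $P\in S$ uniformly, and let
$T=S\setminus\{P\}$. By inequality~(\ref{eqbudget}),
\begin{equation}\label{eqmean}
\mathbb E\left[\share(P,S)\right]\le\frac{|E|}{n-m+1}.
\end{equation}

All members of $\mathcal F$ have the same cardinality, so all possible pairs
$(T,P)$ are equally likely. Conditioned on $T$, therefore, $P$ is uniform over
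the routes $P'$ with $T\cup\{P'\}\in\mathcal F$. There are at least $K$ of
these, and each is an induced route of the $m$-network $G-T$. By Jensen's
inequality and Lemma~\ref{lemkraft},
\[
2^{-\mathbb E[\share(P,S)\mid T]/4}\le
\mathbb E\left[2^{-\share(P,S)/4}\,\middle|\,T\right]\le\frac{2m}{K}.
\]
So $\mathbb E[\share(P,S)\mid T]\ge4\log(K/(2m))$ for every possible $T$.
Average over $T$ and compare with inequality~(\ref{eqmean}).
\end{proof}

\subsection{Many induced routes in a strictly nonblocking network}
\label{secstrict}

This subsection shows that a sparse strictly nonblocking $m$-network has nearly
$m^3$ induced routes. No condition on the degrees of the links is assumed here.
The first step is to find a vertex that is connected to many inputs and many
outputs.

\begin{lemma}\label{lemhub}
Let $m\ge1$. Every strictly nonblocking $m$-network with at most $s$ edges has
a vertex $v$ with
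\[
\min\{|\In(v)|,|\Out(v)|\}\ge\frac{m^2}{2s}.
\]
\end{lemma}
\begin{proof}
Put $\tau=m^2/(2s)$. Every input has a route to every output. So $s\ge m$ and
$\tau\le m/2$. If $\tau\le1$, any input can serve as $v$. Assume that $\tau>1$
and that no suitable vertex exists. We shall construct a state that blocks a
request.

Let $L=\{v\mid|\In(v)|<\tau\}$, and let $R$ consist of the remaining vertices.
All inputs are in $L$, all outputs are in $R$, and no edge goes from $R$ to
$L$. By assumption, $|\Out(v)|<\tau$ for all $v\in R$. Subdivide each edge from
$L$ to $R$ by a new link, and let $M$ be the set of the new links. Routes and
states of the subdivided network correspond to those of the original one, so it
is strictly nonblocking too. Each of its routes consists of vertices in $L$,
then exactly one vertex in $M$, then vertices in $R$.

For an input $a$ and an output $b$, let
\[
M_a=\{w\in M\mid a\in\In(w)\},\qquad M^b=\{w\in M\mid b\in\Out(w)\}.
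\]
Every $w\in M$ has $|\In(w)|<\tau$ and $|\Out(w)|<\tau$. As $1\le|M|\le s$,
\begin{equation}\label{eqfewpairs}
\sum_a|M_a|+\sum_b|M^b|<2\tau s=m^2.
\end{equation}
For each output $b$, apply Fact~\ref{factmenger} to the paths from the inputs
to $M^b$, obtaining a family $\mathcal P_b$ and a set $Z_b\subseteq L\cup M$.
For each input $a$, apply it to the paths from $M_a$ to the outputs, obtaining
a family $\mathcal Q_a$ and a set $Z'_a\subseteq M\cup R$. We have
$|\mathcal P_b|\le|M^b|$ and $|\mathcal Q_a|\le|M_a|$. So by
inequality~(\ref{eqfewpairs}), there is a pair $(a,b)$ such that
\begin{equation}\label{eqgoodpair}
\text{no path of $\mathcal P_b$ starts at $a$, and no path of $\mathcal Q_a$
ends at $b$.}
\end{equation}
Fix this pair. For $z\in Z_b$, let $P_z$ be the initial segment, ending at $z$,
of the path of $\mathcal P_b$ through $z$. For $z'\in Z'_a$, let $Q_{z'}$ be the
final segment, starting at $z'$, of the path of $\mathcal Q_a$ through $z'$.
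The vertices of $P_z$ other than $z$ lie in $L\setminus Z_b$, and the vertices
of $Q_{z'}$ other than $z'$ lie in $R\setminus Z'_a$.

Consider any $a$-$b$ route, and let $w$ be its vertex in $M$. Then
$w\in M_a\cap M^b$. So the route meets $Z_b$ at or before $w$, and not after
$w$. It meets $Z'_a$ at or after $w$, and not before $w$. Call its segment from
its last vertex in $Z_b$ to its first vertex in $Z'_a$ a \emph{bridge}. Thus a
bridge contains a vertex of $M_a\cap M^b$, meets $Z_b$ only in its first
vertex, and meets $Z'_a$ only in its last vertex.

We claim that no vertex $x\ne z$ of any $P_z$ lies on a bridge. Otherwise, as
$x\in L\setminus Z_b$, it lies after the first vertex of that bridge and before
the bridge's vertex $w\in M^b$. Following $P_z$ to $x$ and then the bridge to
$w$ gives a path from an input to $M^b$ that avoids $Z_b$, which is impossible.
Symmetrically, no vertex $x\ne z'$ of any $Q_{z'}$ lies on a bridge.

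Take a maximal family of disjoint bridges. Extend each member, from $z$ to $z'$
say, by putting $P_z$ before it and $Q_{z'}$ after it. Distinct members have
distinct first vertices and distinct last vertices. The added initial segments
are disjoint from each other and lie in $L$. The added final segments are
disjoint from each other and lie in $R$. By the claim, no added vertex is on a
bridge. Hence the resulting routes form a state, in which $a$ and $b$ are idle
by~(\ref{eqgoodpair}). Every $a$-$b$ route contains a bridge, and by
maximality that bridge has a busy vertex. So the network is not strictly
nonblocking, a contradiction.
\end{proof}

\begin{lemma}\label{lemmany}
Let $m\ge1$ and $\Delta>0$. Every strictly nonblocking $m$-network $H$ with at
most $\Delta m/8$ edges has at least $m^3/(16\Delta^5)$ induced routes.
\end{lemma}
\begin{proof}
Let $N\ge1$ be the number of induced routes of $H$. Define the \emph{volume} of
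a route as the sum of the in-degrees and out-degrees, in $H$, of its vertices.
Take a maximal set $T_1$ of disjoint routes of volume greater than $\Delta$.
The degrees in $H$ sum to at most $\Delta m/4$, so $|T_1|\le m/4$. Every route
of $H_1=H-T_1$ has volume at most $\Delta$, and hence at most $\Delta$
vertices.

Call a vertex \emph{popular} if it lies on more than $4\Delta N/m$ induced
routes of $H_1$. As $H_1$ has at most $N$ induced routes, at most $m/4$
vertices are popular. Take a maximal set $T_2$ of disjoint routes of $H_1$ that
each contain a popular vertex, and let $H_2=H_1-T_2$. Then $|T_2|\le m/4$, and
no route of $H_2$ contains a popular vertex.

From now on, work in $H_2$. By Fact~\ref{factresidual}, it is strictly
nonblocking, and it has at least $m/2$ inputs. So Lemma~\ref{lemhub} provides a
vertex $v$ with
\begin{equation}\label{eqhub}
\min\{|\In(v)|,|\Out(v)|\}\ge\frac{(m/2)^2}{2\cdot\Delta m/8}=\frac m\Delta.
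\end{equation}
Fix an $a$-$v$ path $P_a$ for each $a\in\In(v)$ and a $v$-$b$ path $Q_b$ for
each $b\in\Out(v)$. By acyclicity, every concatenation $P_aQ_b$ is a route.
Call a vertex \emph{heavy} if it lies on $P_a$ for at least
$|\In(v)|/(2\Delta)$ inputs $a\in\In(v)$. Each $P_a$ has at most $\Delta$
vertices, so at most $2\Delta^2$ vertices are heavy. The vertex $v$ is one of
them.

Fix $b\in\Out(v)$, and let $U_b$ be the set of in-neighbors of the vertices of
$Q_b$. The bound on volumes gives $|U_b|\le\Delta$. So for at least half of the
inputs $a\in\In(v)$, every vertex of $U_b$ on $P_a$ is heavy. For such an $a$,
use Fact~\ref{factinduced} to obtain an induced $a$-$b$ route whose vertices
lie on $P_aQ_b$. Either this route contains $v$, or it has an edge from a
vertex of $P_a$ to a vertex of $Q_b$. The tail of such an edge is in $U_b$. In
both cases, the route contains a heavy vertex.

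Different pairs $(a,b)$ give different routes. So by inequality~(\ref{eqhub}),
at least $m^2/(2\Delta^2)$ induced routes of $H_2$ contain a heavy vertex.
Heavy vertices lie on routes of $H_2$ and are therefore not popular. Hence
\[
\frac{m^2}{2\Delta^2}\le2\Delta^2\cdot\frac{4\Delta N}{m},
\]
which rearranges to $N\ge m^3/(16\Delta^5)$.
\end{proof}

\subsection{Assembling the bounds}\label{secfinal}

It remains to apply Lemma~\ref{lemaverage} to a suitable family of states. For
$n\ge4$, set $m=\lceil n/\log n\rceil$, so that
\begin{equation}\label{eqm}
m\ge\frac n{\log n}\qquad\text{and}\qquad
n-m+1\ge n\left(1-\frac1{\log n}\right).
\end{equation}

\begin{theorem}\label{thmwide}
For all $n\ge4$, every wide-sense nonblocking $n$-network has at least
\[
4n\,(\log n-\log\log n-2)
\]
edges.
\end{theorem}
\begin{proof}
Let $G=(V,E)$ be such a network. By Lemma~\ref{lemreduce}, we may assume that
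its links have in-degrees and out-degrees at least $2$. For each route $P$, fix
an induced route $P^\circ$ as in Fact~\ref{factinduced}. If $S$ is a state,
then $S^\circ=\{P^\circ\mid P\in S\}$ is a state of the same cardinality. Let
\[
\mathcal F=\{S^\circ\mid\text{$S$ is safe and $|S|=n-m+1$}\}.
\]
This family is nonempty, because the empty state is safe and can be extended
one route at a time.

Let $S$ be safe with $|S|=n-m+1$, and let $P\in S$. The state
$T=S\setminus\{P\}$ is safe and has $m$ idle inputs and $m$ idle outputs. For
each of the $m^2$ pairs of an idle input and an idle output, some route $Q$ of
$G-T$ joins the pair and makes $T\cup\{Q\}$ safe. Then
\[
\left(S^\circ\setminus\{P^\circ\}\right)\cup\{Q^\circ\}
=(T\cup\{Q\})^\circ\in\mathcal F.
\]
The routes $Q^\circ$ are distinct, as they have distinct pairs of ends. So
Lemma~\ref{lemaverage} applies with $K=m^2$, and
\begin{eqnarray*}
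|E|&\ge&4\,(n-m+1)\log\frac m2\\
&\stackrel{\text{(\ref{eqm})}}{\ge}&
4n\left(1-\frac1{\log n}\right)(\log n-\log\log n-1)\\
&\ge&4n\,(\log n-\log\log n-2).
\end{eqnarray*}
\end{proof}

\begin{theorem}\label{thmstrict}
Every strictly nonblocking $n$-network has at least $8n\log n-O(n\log\log n)$
edges.
\end{theorem}
\begin{proof}
Let $G=(V,E)$ be such a network, with $n$ large. By Lemma~\ref{lemreduce}, we
may again assume that its links have in-degrees and out-degrees at least $2$.
We may also assume $|E|\le8n\log n$. With $\Delta=64\log^2n$, (\ref{eqm}) then
gives $|E|\le\Delta m/8$.

Let $\mathcal F$ be the family of all states consisting of $n-m+1$ induced
routes. It is nonempty by Fact~\ref{factinduced} and the nonblocking property.
Let $P\in S\in\mathcal F$ and $T=S\setminus\{P\}$. By Fact~\ref{factresidual},
$G-T$ is a strictly nonblocking $m$-network. By Lemma~\ref{lemmany}, it has at
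least $K=m^3/(16\Delta^5)$ induced routes, and adding any of them to $T$ gives
a member of $\mathcal F$. So by Lemma~\ref{lemaverage},
\begin{eqnarray*}
|E|&\ge&4\,(n-m+1)\log\frac{m^2}{32\Delta^5}\\
&\stackrel{\text{(\ref{eqm})}}{\ge}&
4n\left(1-\frac1{\log n}\right)(2\log n-12\log\log n-35)\\
&=&8n\log n-O(n\log\log n).
\end{eqnarray*}
\end{proof}

Comparing the two theorems with Bene\v{s} networks yields the separation.

\begin{corollary}
\[
\liminf_{n\to\infty}\frac{\wide(n)}{\rearr(n)}\ge\frac23\log3>1.05
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{\strict(n)}{\rearr(n)}\ge\frac43\log3>2.11.
\]
\end{corollary}
\begin{proof}
By Fact~\ref{factbenes}, $\rearr(n)\le(6/\log3+o(1))\,n\log n$. Divide the
bounds of Theorems~\ref{thmwide} and~\ref{thmstrict} by this one.
\end{proof}

\end{document}
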